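\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Linf}{\mathrm{L}^\infty}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\Dh}{\hat{\Delta}}
\newcommand{\Dop}{\hat{\Delta}^{\mathrm{op}}}
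\newcommand{\Wc}{\check{W}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}
\title[]{Cocycle Deformation of Homogeneous Spaces without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G_1$ be a closed quantum subgroup of a locally compact quantum group $\G$ and let $\Omega$ be a measurable unitary $2$-cocycle on the dual of $\G_1$. Kasprzak identified the deformation of $\G/\G_1$ with the quotient $\G^\Omega/\G_1^\Omega$ when $\G$ is a group and $\Omega$ is a skew-symmetric bicharacter coming from an abelian subgroup on which the modular function is trivial. We treat arbitrary $\G$, $\G_1$ and $\Omega$. The identification always holds for von Neumann algebras. It holds for $\C^*$-algebras whenever both quotients exist, and we give a necessary and sufficient condition for the second one to exist. The condition is satisfied if $\Omega$ comes from a subgroup whose twist is regular. It fails for the Jordanian twist of a four-dimensional solvable Lie group. In particular, the $\C^*$-algebraic quotient of a locally compact quantum group by a closed subgroup need not exist, even if the subgroup is classical and abelian.
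\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A locally compact quantum group $\G$ in the sense of Kustermans and Vaes \cite{KV,KV2} has a von Neumann algebra $\Linf(\G)$ and a $\C^*$-algebra $\C_0(\G)$, and each of them determines the other. For homogeneous spaces the relation between the two levels is less clear. If $\G_1\subset\G$ is a closed quantum subgroup, then $\Linf(\G/\G_1)$ is a fixed point algebra. Its $\C^*$-algebraic version $\C_0(\G/\G_1)$ is specified by a list of properties, and was constructed by Vaes \cite{Vaes} for regular $\G$. It is also known to exist for compact $\G_1$ \cite{KS}. Vaes suggested that regularity might be unnecessary (see Section 4 of \cite{KS}), while the introduction of \cite{KaspQHS} anticipates examples to the contrary. As far as we know, the question has remained open.

Twisting provides many quantum groups on which to test this construction. By a theorem of De Commer \cite{DC}, every unitary $2$-cocycle $\Omega$ on $\widehat\G$ defines a locally compact quantum group $\G^\Omega$. Neshveyev and Tuset \cite{NT} defined the corresponding deformation $D^\Omega$ of a $\G$-$\C^*$-algebra $D$, extending Kasprzak's form of the Rieffel deformation \cite{Kasp1,Kasp2}. If $\Omega$ lives on a subgroup $\Gamma\subset\G_1$, one expects that
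\begin{equation}\label{aim}
\C_0(\G/\G_1)^\Omega=\C_0(\G^\Omega/\G_1^\Omega).
\end{equation}
This is the main theorem of \cite{Kasp}. There $\G$ is a group, $\Gamma$ is abelian, the modular function of $\G$ is trivial on $\Gamma$, and $\Omega$ is a skew-symmetric bicharacter.

In this paper we determine exactly when \eqref{aim} holds, with $\G$, $\G_1$, $\Gamma$ and $\Omega$ arbitrary. Sections \ref{secprel} and \ref{sectwist} contain the background on homogeneous spaces and on twisting. In Section \ref{secvn} we deform coideals of $\Linf(\G)$, and in Section \ref{seccstar} their $\C^*$-algebraic versions. Section \ref{secquot} applies this to quotients. We prove that the von Neumann algebraic form of \eqref{aim} always holds, and that \eqref{aim} itself holds whenever both quotients exist. Given $\G/\G_1$, the existence of $\G^\Omega/\G_1^\Omega$ is equivalent to a compactness condition which involves only $\Omega$ and the action of $\Gamma$. This condition is automatic if $\Gamma^\Omega$ is regular (Theorem \ref{thmquot}). In Section \ref{secjordan} we test it on the Jordanian twist of the $ax+b$ group. It holds for the projective line, but fails for a homogeneous space of a four-dimensional solvable Lie group. In the latter case $\Linf(\G^\Omega/\G_1^\Omega)$ has no strongly dense $\C^*$-subalgebra with a continuous action at all (Theorem \ref{thmcounter}). Thus the unconditional form of \eqref{aim} is false, and the existence question for quotients has a negative answer.

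Several related results precede ours. Compact groups with abelian $\Gamma$ were treated by V\'arilly \cite{Var}, and a Hopf algebraic counterpart of \eqref{aim} is in \cite{ABPS}. In \cite{KaspQHS} it is shown that the Rieffel deformation of a classical homogeneous space is a quantum homogeneous space, also when $\Gamma\not\subset\G_1$. Under regularity assumptions, Neshveyev and Tuset obtained a continuous action of $\G^\Omega$ on $D^\Omega$, and Baaj and Crespo \cite{BC} identified the continuous actions of monoidally equivalent quantum groups. Notions of continuity for actions of non-regular quantum groups were studied by Baaj, Skandalis and Vaes \cite{BSV}. Roy and Woronowicz \cite{RW} pointed out that the Landstad algebra of a non-regular quantum group may carry only a weak action. Our computations with slices follow the method of \cite{BS,BSV}, and the first step of the proof of Theorem \ref{thmmain} adapts the uniqueness argument of Theorem 6.1 of \cite{Vaes}.

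We use leg numbering, and $[\,\cdot\,]$ denotes the norm-closed linear span. Our conventions for quantum groups are those of \cite{KV2} and \cite{NT}.

\section{Preliminaries}\label{secprel}
\subsection{Quantum groups}
Put $M=\Linf(\G)$, $\Mh=\Linf(\widehat\G)$ and $\cH=\Ltwo(\G)$. Let $J$ and $\Jh$ be the modular conjugations, and let $W\in M\vt\Mh$ and $V\in\Mh'\vt M$ be the left and right multiplicative unitaries. The multiplicative unitaries of $\widehat\G$ and of its opposite $\widehat\G^{\mathrm{op}}$ are
\[\hat W=W_{21}^*,\qquad \Wc=(J\otimes J)\hat W(J\otimes J)\in\Mh\vt M'.\]
For $x\in M$ and $m\in\Mh$ we have
\begin{gather}
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad \Dop(m)=W(m\otimes1)W^*=\Wc^*(1\otimes m)\Wc,\label{impl}\\
(\iota\otimes\Dop)W=W_{12}W_{13},\qquad(\Jh\otimes J)W(\Jh\otimes J)=W^*,\qquad (J\otimes\Jh)\Wc(J\otimes\Jh)=\Wc^*.\label{sym}
\end{gather}
The unitary antipode of $\widehat\G$ is $\hat R(m)=Jm^*J$. The slices of $W$ over the first leg are dense in $\C_0(\widehat\G)$, and those of $\Wc$ generate $M'$. Moreover $M\cap\Mh'=\mathbb C1$, and $V$ is a multiplier of $\B_0(\cH)\otimes\C_0(\G)$, where $\B_0$ denotes the compact operators.

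If $\alpha:N\to M\vt N$ is an action on a von Neumann algebra, then $\alpha(N)$ and $\B(\cH)\otimes1$ generate $\B(\cH)\vt N$ (Theorem 2.6 of \cite{VaesU}). Hence, for a von Neumann subalgebra $N_0\subset N$,
\begin{equation}\label{gen}
\alpha(N)\subset\B(\cH)\vt N_0\quad\Longrightarrow\quad N_0=N.
\end{equation}

A closed quantum subgroup $\G_1\subset\G$ is given by a normal unital embedding of $\Mh_1=\Linf(\widehat\G_1)$ into $\Mh$ which intertwines the comultiplications \cite{Vaes,DKSS}. We regard it as an inclusion. It also intertwines the unitary antipodes (Proposition 5.45 of \cite{KV}).

\subsection{Tight operators and strict maps}
For a Hilbert space $\cE$, the symbol $\cE_k$ stands for the set of operators that insert a vector $\xi\in\cE$ in the $k$-th leg, and $\cE_k^*$ for the set of their adjoints. Thus $[\cE_1^*x\,\cE_1]$ is the closed span of the slices of $x$ over the first leg. A unitary $Z$ on $\cE\otimes\cE'$ is \emph{absorbed} by such sets:
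\[[Z_{12}\cE_1\cE'_2]=[\cE_1\cE'_2],\qquad[\cE_1^*\cE_2'^*Z_{12}]=[\cE_1^*\cE_2'^*].\]
We put $\cC(Z)=[\cE_1^*Z\cE'_2]\subset\B(\cE,\cE')$. The quantum group $\G$ is \emph{regular} if $\cC(W)=\B_0(\cH)$ \cite{BS}.

For a closed subspace $\cY\subset\B(\cH)$, let $\cE\otimes\cY\subset\B(\cH,\cE\otimes\cH)$ be the closed span of the operators $\xi'\mapsto\xi\otimes y\xi'$, where $\xi\in\cE$ and $y\in\cY$. An operator $v\in\B(\cH,\cE\otimes\cH)$ lies in $\cE\otimes\B(\cH)$ if and only if $(e\otimes1)v\to v$ in norm as the finite rank projections $e$ increase to $1$.

\begin{defin}
An operator $x\in\B(\cE\otimes\cH)$ is \emph{tight} if $x(\xi\otimes1)\in\cE\otimes\B(\cH)$ for all $\xi\in\cE$. A set of operators is tight if each of its elements is.
\end{defin}

Let $\theta:N\to\B(\cE\otimes\cH)$ be a normal unital $*$-homomorphism and let $B\subset\B(\cH)$ be a non-degenerate $\C^*$-algebra. We call $\theta$ \emph{strict on} $\cE\otimes B$ if $\theta(N)$ preserves this space and $\|\theta(x_\lambda)v\|\to0$ whenever $v\in\cE\otimes B$ and $(x_\lambda)$ is a bounded net tending strongly to $0$. This is strictness in the sense of Definition 3.1 of \cite{Vaes}, because $x_\lambda^*x_\lambda\to0$ $*$-strongly and $\|\theta(x_\lambda)v\|^2\le\|v\|\,\|\theta(x_\lambda^*x_\lambda)v\|$.

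\begin{lem}\label{lemampl}
If $\theta$ is strict on $\cE\otimes B$, then the map $\iota\otimes\theta$ on $\B(\cH)\vt N$ is strict on $\cH\otimes\cE\otimes B$.
\end{lem}
\begin{proof}
For $\xi\in\cH$ and $v\in\cE\otimes B$ we have
\[\|(\iota\otimes\theta)(x)(\xi\otimes v)\|^2=\|v^*\theta\bigl((\omega_\xi\otimes\iota)(x^*x)\bigr)v\|.\]
If a bounded net $x_\lambda$ tends strongly to $0$, then the positive operators $(\omega_\xi\otimes\iota)(x_\lambda^*x_\lambda)$ tend to $0$ weakly, hence strongly. This gives the required convergence. Applying it to the net $((1-e)\otimes1)x$, we see that $(\iota\otimes\theta)(x)(\xi\otimes v)$ is the norm limit of the elements $(\iota\otimes\theta)((e\otimes1)x)(\xi\otimes v)$. These lie in $\cH\otimes\cE\otimes B$.
\end{proof}

\subsection{Quantum homogeneous spaces}
Let $\alpha$ be an action of $\G$ on a von Neumann algebra $N\subset\B(\cH)$. A $\C^*$-subalgebra $B\subset N$ is a \emph{$\G$-$\C^*$-algebra} if $[\alpha(B)(\C_0(\G)\otimes1)]=\C_0(\G)\otimes B$. In that case
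\begin{equation}\label{cont}
[\alpha(B)\cH_1]=\cH\otimes B.
\end{equation}
In particular $\alpha(B)$ is tight and $[\cH_1^*\alpha(B)\cH_1]=B$.

\begin{defin}[\cite{Vaes,KaspQHS}]
A \emph{$\C^*$-version} of $(N,\alpha)$ is a strongly dense $\G$-$\C^*$-algebra $B\subset N$ such that $\alpha$ is strict on $\cH\otimes B$. A \emph{quantum homogeneous space} is an ergodic action which has a $\C^*$-version.
\end{defin}

A $\C^*$-version is unique if it exists (Proposition 3.4 of \cite{KaspQHS}). For a closed quantum subgroup $\G_1$ one defines
\[\Linf(\G/\G_1)=M\cap(\Jh\Mh_1\Jh)',\]
with the action given by $\Delta$. We say that \emph{the quotient $\G/\G_1$ exists} if this action has a $\C^*$-version, which is then denoted by $\C_0(\G/\G_1)$. For groups it is the usual algebra of functions on the coset space.

\section{Cocycle twist}\label{sectwist}
From now on $\Gamma$ is a closed quantum subgroup of $\G$, possibly $\G$ itself. We write $\Mh_\Gamma\subset\Mh$ for its dual von Neumann algebra and $\cK=\Ltwo(\Gamma)$. We fix a unitary $\Omega\in\Mh_\Gamma\vt\Mh_\Gamma$ such that
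\[\Omega_{12}(\Dh\otimes\iota)(\Omega)=\Omega_{23}(\iota\otimes\Dh)(\Omega).\]
The unitary $F=\Omega_{21}$ satisfies the same equation with $\Dop$ in place of $\Dh$.

By \cite{DC}, $\Mh$ with the comultiplication $\Dh^\Omega=\Omega\Dh(\cdot)\Omega^*$ is a locally compact quantum group. Its dual is denoted by $\G^\Omega$, and the associated objects carry the superscript $\Omega$. All Haar weights on $\Mh$ are represented on $\cH$ through the standard form, so that $\Jh^\Omega=\Jh$. If $\Gamma\subset\G_1\subset\G$, then $\G_1^\Omega$ is a closed quantum subgroup of $\G^\Omega$.

We shall use Propositions 5.4 and 6.3 of \cite{DC}, in the form recorded in Sections 2.2 and 2.3 of \cite{NT}. They provide a unitary $X\in\Mh$ such that
\begin{gather}
\hat W^\Omega\Omega=(X\otimes1)(J\otimes\Jh)\Omega(J\otimes\Jh)\hat W,\label{dc}\\
\Omega^*(X\otimes X)=\Dh(X)(\hat R\otimes\hat R)(F).\label{dcX}
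\end{gather}
Put $\cJ=\Jh\otimes J$ and $\Wt=FW$. Flipping \eqref{dc} and using \eqref{sym}, we get
\begin{equation}\label{dcflip}
(W^\Omega)^*F=(1\otimes X)\cJ F\cJ W^*=(1\otimes X)\cJ\Wt\cJ.
\end{equation}
The twist of $\widehat\G^{\mathrm{op}}$ by $F$ is the opposite of the twist of $\widehat\G$ by $\Omega$. Its untwisted modular conjugations are $J$ and $\Jh$ up to phases (Section 4 of \cite{KV2}). So \eqref{dc}, applied to $\widehat\G^{\mathrm{op}}$, gives a unitary $X'\in\Mh$ with
\begin{equation}\label{dcop}
\Wc^\Omega F=(X'\otimes1)(J\otimes\Jh)F(J\otimes\Jh)\Wc.
\end{equation}

Let $U\in\B(\cK\otimes\cH)$ be the multiplicative unitary $W_\Gamma$ of $\Gamma$ with its second leg represented on $\cH$, and put $\Ut=FU$. The legs of $F$ act on $\cK$ or on $\cH$ as the context requires.

\begin{lem}\label{lempent}
On $\cK\otimes\cH\otimes\cH$ we have $\Ut_{12}\Ut_{13}W_{23}=\Wt_{23}\Ut_{12}$.
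\end{lem}
\begin{proof}
By \eqref{impl}, the cocycle equation for $F$ reads $\Ut_{12}F_{13}U_{12}^*=\Wt_{23}F_{12}W_{23}^*$. Multiply it on the right by $W_{23}U_{12}$. The right-hand side becomes $\Wt_{23}\Ut_{12}$. On the left, use $U_{12}^*W_{23}U_{12}=U_{13}W_{23}$, which follows from $(\iota\otimes\Dop)U=U_{12}U_{13}$.
\end{proof}

\begin{lem}\label{lemreg}
If $\Gamma^\Omega$ is regular, then $\cC(\Ut)$ consists of compact operators.
\end{lem}
\begin{proof}
Suppose first that $\Gamma=\G$. By \eqref{dcflip} the unitary $\Theta=(W^\Omega)^*\Wt=(1\otimes X)\cJ F\cJ$ belongs to $\Mh'\vt\Mh$. Hence $\Theta_{23}$ commutes with $\Wt_{12}$, and Lemma \ref{lempent} becomes
\[\Wt_{12}\Wt_{13}W_{23}=W^\Omega_{23}\Wt_{12}\Theta_{23}.\]
Multiply by $\cH_1^*\cH_2^*$ on the left and by $\cH_2\cH_3$ on the right. After absorption we obtain $\cC(\Wt)=[\cC(W^\Omega)\cC(\Wt)]\subset\B_0(\cH)$.

In general, let $\xi\in\cH$. Since $\Mh_\Gamma$ is in standard form on $\cK$, there are $\xi_0\in\cK$ and a bounded $\Mh_\Gamma$-linear map $I:\cK\to\cH$ with $I\xi_0=\xi$. For $\zeta\in\cK$ we get
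\[(\zeta^*\otimes1)\Ut(1\otimes\xi)=I(\zeta^*\otimes1)FW_\Gamma(1\otimes\xi_0),\]
which is compact by the first case.
\end{proof}

\section{Cocycle deformation of coideals}\label{secvn}
For $x\in\B(\cH)$ put $\gamma(x)=\Wc^*(1\otimes x)\Wc$. This is an action of $\widehat\G^{\mathrm{op}}$ which extends $\Dop$, and its fixed point algebra is $M$. Fix a von Neumann algebra $P$ such that
\begin{equation}\label{defP}
\Mh\subset P\subset\B(\cH),\qquad\gamma(P)\subset\Mh\vt P,
\end{equation}
and put $N=P\cap M$. Lemma \ref{lemeta} below shows that $N$ is a left coideal, that is, $\Delta(N)\subset M\vt N$. Every left coideal $N$ arises in this way from $P=(N\cup\Mh)''$, which is a copy of the crossed product with its dual action (Theorem 2.7 of \cite{VaesU}; see also Section 3 of \cite{KS}).

By the cocycle equation, $\gamma^\Omega=F\gamma(\cdot)F^*$ is an action on $P$ of the opposite dual of $\G^\Omega$. To treat the twisted and untwisted objects together, we let $i,j$ range over $\{1,\Omega\}$. The superscript $1$ refers to the untwisted object and is often omitted. Put
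\[N^i=\{x\in P:\gamma^i(x)=1\otimes x\},\qquad \eta^i(x)=(W^i)^*\gamma^i(x)W^i\quad(x\in P),\qquad\alpha^i=\eta^i|_{N^i}.\]
We call $(N^\Omega,\alpha^\Omega)$ the \emph{deformation} of $N$. For a subset $\cY\subset P$ let
\[\cS^i(\cY)=[\cH_1^*\eta^i(\cY)\cH_1].\]

\begin{lem}\label{lemeta}
\begin{enumerate}
\item We have $\eta^i(m)=m\otimes1$ for $m\in\Mh$, and $\eta^i(P)\subset\B(\cH)\vt N^i$. The map $\alpha^i$ is an ergodic action of $\G^i$.
\item The algebra $P$ is generated by $N^j$ and $\Mh$. If $\cY$ generates $N^j$, then $\cS^i(\cY)$ generates $N^i$.
\item For each $i,j$ there is a unitary $Z$ on $\cH\otimes\cH$ such that
\begin{equation}\label{key}
(\iota\otimes\eta^j)\eta^i(x)=Z_{12}\,\eta^j(x)_{23}\,Z_{12}^*\qquad(x\in P).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first formula follows from \eqref{impl}. We have $(\iota\otimes\gamma^i)W^i=W^i_{12}W^i_{13}$ and $(\iota\otimes\gamma^i)\gamma^i(x)=W^i_{12}\gamma^i(x)_{13}W^{i*}_{12}$. Therefore $(\iota\otimes\gamma^i)\eta^i(x)=\eta^i(x)_{13}$, which gives the inclusion. On $N^i$ we have $\alpha^i(x)=W^{i*}(1\otimes x)W^i$, so $\alpha^i$ is an action. If $\alpha^i(x)=1\otimes x$, then $x\in\Mh'$. So $1\otimes x$ commutes with $F$, whence $x\in M\cap\Mh'=\mathbb C1$.

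(2) Let $P_0$ be generated by $N^j$ and $\Mh$. Then $\gamma^j(P)=W^j\eta^j(P)W^{j*}\subset\B(\cH)\vt P_0$, and $P_0=P$ by \eqref{gen}. Now let $N_0$ be generated by $\cS^i(\cY)$. Both $\eta^i(\cY)$ and $\eta^i(\Mh)$ lie in $\B(\cH)\vt N_0$, so $\eta^i(P)$ does too. Apply \eqref{gen} to $\alpha^i$.

(3) We can write $\eta^i(x)=Y\gamma^j(x)Y^*$, where $Y\in\B(\cH)\vt\Mh$ is the product of $W^{i*}$ and one of $1,F,F^*$. By (1), $(\iota\otimes\eta^j)(Y)=Y_{12}$. Since $\Wc^j_{12}$ commutes with $W^j_{23}$,
\[(\iota\otimes\eta^j)\gamma^j(x)=W^{j*}_{23}\Wc^{j*}_{12}\gamma^j(x)_{23}\Wc^j_{12}W^j_{23}=\Wc^{j*}_{12}\eta^j(x)_{23}\Wc^j_{12}.\]
Take $Z=Y\Wc^{j*}$.
\end{proof}

\begin{lem}\label{lemslice}
Let $\cY\subset P$.
\begin{enumerate}
\item $\cS^j(\cS^i(\cY))=\cS^j(\cY)$.
\item If $\eta^j(\cY)$ is tight, then so is $\eta^j(\cS^i(\cY))$.
\item If $[\eta^j(\cY)\cH_1]=\cH\otimes E$ for a closed subspace $E$, then $[\eta^j(\cS^i(\cY))\cH_1]=\cH\otimes E$.
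\end{enumerate}
\end{lem}
\begin{proof}
Multiply \eqref{key} by $\cH_1^*$ on the left and by $\cH_1\cH_2$ on the right, and absorb $Z_{12}^*$. This gives
\begin{equation}\label{slice}
[\eta^j(\cS^i(\cY))\cH_1]=[(\mathcal A\otimes1)\eta^j(\cY)\cH_1],\qquad\text{where }\mathcal A=[\cH_1^*Z\cH_1].
\end{equation}
As $Z$ is unitary, $[\mathcal A\cH]=[\mathcal A^*\cH]=\cH$. All three claims follow.
\end{proof}

\begin{lem}\label{lemstrict}
If $B$ is a $\C^*$-version of $(N^i,\alpha^i)$, then $\eta^i$, as a map on $P$, is strict on $\cH\otimes B$.
\end{lem}
\begin{proof}
By Lemma \ref{lemampl}, $(\iota\otimes\alpha^i)\eta^i$ is strict on $\cH\otimes\cH\otimes B$. This space is preserved by $Z_{12}$ and $Z_{12}^*$, so the claim follows from \eqref{key}.
\end{proof}

\section{Deformation of the $\C^*$-algebraic version}\label{seccstar}
For $x\in N$ we have $\eta^\Omega(x)=(W^\Omega)^*F(1\otimes x)F^*W^\Omega$. If $D\subset N$ is a $\G$-$\C^*$-algebra, we let $D^\Omega\subset N^\Omega$ be the $\C^*$-algebra generated by $\cS^\Omega(D)$. The injective map $\eta^1$ identifies it with the deformation of $D$ defined in Section 3 of \cite{NT}.

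The tightness of $\eta^\Omega(D)$ will decide whether $N^\Omega$ has a $\C^*$-version. We first express it without reference to $W^\Omega$. For $y\in\B(\cH)$ put
\[\beta(y)=W(1\otimes y)W^*,\qquad\tilde\beta(y)=\Wt(1\otimes y)\Wt^*,\qquad\kappa(y)=\Ut(1\otimes y)\Ut^*.\]
Note that $\kappa(y)=FU(1\otimes y)U^*F^*$ acts on $\cK\otimes\cH$ and involves only $\Omega$ and the action of $\Gamma$.

\begin{prop}\label{proptight}
\begin{enumerate}
\item If $x\in N$ and $\eta^\Omega(x)$ is tight, then $\kappa(y)$ is tight for every $y\in\cH_1^*\beta(JxJ)\cH_1$.
\item If $D\subset N$ is a $\G$-$\C^*$-algebra, then $\eta^\Omega(D)$ is tight if and only if $\kappa(JDJ)$ is tight. Both are tight when $\Gamma^\Omega$ is regular.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{sym} and \eqref{dcflip}, for $x\in N$ we have
\begin{equation}\label{conj}
\Delta(x)=\cJ\beta(JxJ)\cJ,\qquad\eta^\Omega(x)=(1\otimes X)\cJ\tilde\beta(JxJ)\cJ(1\otimes X^*).
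\end{equation}
So $\eta^\Omega(x)$ is tight if and only if $\tilde\beta(JxJ)$ is. Lemma \ref{lempent} gives
\begin{equation}\label{reduce}
\Ut_{13}\,\beta(y)_{23}\,\Ut_{13}^*=\Ut_{12}^*\,\tilde\beta(y)_{23}\,\Ut_{12}\qquad(y\in\B(\cH)).
\end{equation}
If $\tilde\beta(y)$ is tight, then the right-hand side multiplied by $\cK_1\cH_2$ lies in $\cK\otimes\cH\otimes\B(\cH)$. Multiplying by $\cH_2^*$ on the left proves (1).

For (2), note that $[\beta(JDJ)\cH_1]=\cH\otimes JDJ$ by \eqref{cont} and \eqref{conj}. Hence \eqref{reduce} yields
\begin{equation}\label{reduce2}
[\cH_2\,\kappa(JDJ)_{13}\,\cK_1]=\Ut_{12}^*\,[\cK_1\,\tilde\beta(JDJ)_{23}\,\cH_2].
\end{equation}
This proves the equivalence. Multiplying \eqref{reduce2} by $\cH_2^*$ on the left, we get
\[[\kappa(JDJ)\cK_1]=[(\cC(\Ut)^*\otimes1)\tilde\beta(JDJ)\cH_1].\]
If $\Gamma^\Omega$ is regular, the right-hand side lies in $\cK\otimes\B(\cH)$ by Lemma \ref{lemreg}.
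\end{proof}

We next check that $D^\Omega$ is also the deformation of $D$ as a $\Gamma$-$\C^*$-algebra. This is needed only for the comparison with the Rieffel deformation.

\begin{prop}\label{propgamma}
Let $Y_\Gamma=(W_\Gamma^\Omega)^*F$, with the second leg acting on $\cH$. For every $\G$-$\C^*$-algebra $D\subset N$ we have $\cS^\Omega(D)=[\cK_1^*Y_\Gamma(1\otimes D)Y_\Gamma^*\cK_1]$.
\end{prop}
\begin{proof}
Denote the two sides by $E$ and $E_\Gamma$. By \eqref{reduce2}, the slices of $\kappa(JDJ)$ and of $\tilde\beta(JDJ)$ have the same closed span $E_0$. Apply \eqref{dcflip} to $\G$ and to $\Gamma$, recalling that $\hat R$ restricts to the unitary antipode of $\widehat\Gamma$. We get $E=XJE_0JX^*$ and $E_\Gamma=X_\Gamma JE_0JX_\Gamma^*$. So $E_\Gamma=wEw^*$ with $w=X_\Gamma X^*$.

Equation \eqref{dcX} for $X$ and for $X_\Gamma$ gives $\Dh^\Omega(w)=w\otimes w$, and hence $\hat R^\Omega(w)=w^*$. Conjugate the equality $W^\Omega(w\otimes1)W^{\Omega*}=w\otimes w$ by $\Jh\otimes J^\Omega$. With $w'=\Jh w\Jh$ we obtain
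\[(1\otimes w)W^{\Omega*}=(w'^*\otimes1)W^{\Omega*}(w'\otimes1).\]
By Lemma \ref{lemslice}(1), $E=[\cH_1^*W^{\Omega*}(1\otimes E)W^\Omega\cH_1]$. It follows that $wEw^*=E$.
\end{proof}

\begin{thm}\label{thmmain}
Let $N\subset M$ be a left coideal with a $\C^*$-version $D$. The following are equivalent:
\begin{itemize}
\item[(a)] $(N^\Omega,\alpha^\Omega)$ has a $\C^*$-version;
\item[(b)] $D^\Omega$ is a $\G^\Omega$-$\C^*$-algebra;
\item[(c)] $\kappa(JDJ)$ is tight.
\end{itemize}
When they hold, the $\C^*$-version of $N^\Omega$ is $D^\Omega=\cS^\Omega(D)$.
\end{thm}
\begin{proof}
Put $E=\cS^\Omega(D)$. This is a self-adjoint subspace of $N^\Omega$. By Lemma \ref{lemslice}(1) and \eqref{cont},
\begin{equation}\label{back}
\cS^\Omega(E)=E,\qquad\cS^1(E)=\cS^1(D)=D.
\end{equation}

(a)$\Rightarrow$(b). Let $B$ be a $\C^*$-version of $N^\Omega$. We show that $E=B$. Approximate units of $D$ and of $B$ converge strongly to $1$, so Lemma \ref{lemstrict} gives
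\[[\eta^\Omega(D)(\cH\otimes B)]=\cH\otimes B,\qquad[\eta^1(B)(\cH\otimes D)]=\cH\otimes D.\]
Multiplying the first equality by $\cH_1^*$ yields $[EB]=B$. To the second we apply $\iota\otimes\eta^\Omega$. By \eqref{key},
\[[Z_{12}\,\alpha^\Omega(B)_{23}\,Z_{12}^*\,\cH_1\,\eta^\Omega(D)_{23}]=[\cH_1\,\eta^\Omega(D)_{23}].\]
Multiply by $\cH_1^*\cH_2^*$ on the left and by $\cH_2$ on the right. The right-hand side becomes $E$. On the left we absorb $Z_{12}$, replace $[\cH_2^*\alpha^\Omega(B)_{23}]$ by $[B\cH_2^*]$ using \eqref{cont}, and absorb $Z_{12}^*$. The result is $[BE]$. Therefore $E=[BE]=[EB]^*=B$.

(b)$\Rightarrow$(c). Since $E\subset D^\Omega$, the set $\eta^\Omega(E)$ is tight. By \eqref{back} and Lemma \ref{lemslice}(2), so is $\eta^\Omega(D)$. Now use Proposition \ref{proptight}(2).

(c)$\Rightarrow$(a). By Proposition \ref{proptight}(2) and Lemma \ref{lemslice}(2), $\alpha^\Omega(E)$ is tight. So $\cZ=[\alpha^\Omega(E)\cH_1]$ is contained in $\cH\otimes E$. The space $\cZ$ is invariant under $(M^\Omega)'\otimes1$, which commutes with $\alpha^\Omega(E)$. On $N^\Omega$, equation \eqref{key} for $i=j=\Omega$ holds with $Z=W^{\Omega*}$. Hence \eqref{slice} and \eqref{back} show that $\cZ$ is also invariant under $\C_0(\widehat{\G^\Omega})\otimes1$. The $\C^*$-algebra generated by $(M^\Omega)'$ and $\C_0(\widehat{\G^\Omega})$ has commutant $M^\Omega\cap\Mh'=\mathbb C1$. Bounded strongly convergent nets in $\B(\cH)\otimes1$ converge in norm on each element of $\cH\otimes E$. So, by Kaplansky's density theorem, $\cZ$ is invariant under $\B(\cH)\otimes1$. Applying rank one operators and using \eqref{back}, we get $\cZ=\cH\otimes E$. Together with Lemma \ref{lemslice}(3) this gives
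\begin{equation}\label{full}
[\alpha^\Omega(E)\cH_1]=[\eta^\Omega(D)\cH_1]=\cH\otimes E.
\end{equation}

It follows that
\[[E^*E]=[(\cH\otimes E)^*(\cH\otimes E)]=[\cH_1^*\eta^\Omega(D^*D)\cH_1]=E.\]
Thus $E$ is a $\C^*$-algebra. It is non-degenerate by \eqref{full}, and hence strongly dense in $N^\Omega$ by Lemma \ref{lemeta}(2).

Let $A=\C_0(\G^\Omega)$. The unitary $V^\Omega$ and its adjoint preserve $\cH\otimes A$. Using \eqref{back} and \eqref{full}, we compute
\begin{align*}
[\alpha^\Omega(E)(A\otimes1)]&=[\cH_1^*V^\Omega_{12}\,\alpha^\Omega(E)_{13}V^{\Omega*}_{12}\cH_1A_2]=[\cH_1^*V^\Omega_{12}\,\alpha^\Omega(E)_{13}\cH_1A_2]\\
&=[\cH_1^*V^\Omega_{12}\cH_1A_2E_3]=A\otimes E.
\end{align*}
So $E$ is a $\G^\Omega$-$\C^*$-algebra.

Finally, $\eta^1$ is strict on $\cH\otimes D$ by Lemma \ref{lemstrict}. Apply the isometric map $\iota\otimes\eta^\Omega$ and multiply by $\cH_2$ on the right. We see that $(\iota\otimes\eta^\Omega)\eta^1$ is strict on $[\cH_1\eta^\Omega(D)_{23}\cH_2]$, which equals $\cH\otimes\cH\otimes E$ by \eqref{full}. By \eqref{key}, $\eta^\Omega$ is strict on $\cH\otimes E$. Hence $E$ is a $\C^*$-version of $N^\Omega$.
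\end{proof}

\begin{cor}
If $\Gamma^\Omega$ is regular, then the deformation of every coideal with a $\C^*$-version is a quantum homogeneous space of $\G^\Omega$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thmmain}, Proposition \ref{proptight}(2) and Lemma \ref{lemeta}(1).
\end{proof}

\section{Cocycle deformation of homogeneous spaces -- the quotient case}\label{secquot}
Let $\G_1$ be a closed quantum subgroup of $\G$ and put $P=(\Jh\Mh_1\Jh)'$. Then $P\cap M=\Linf(\G/\G_1)$.

\begin{prop}\label{propquot}
The algebra $P$ satisfies \eqref{defP}. If $\Omega\in\Mh_1\vt\Mh$, then
\[\Linf(\G/\G_1)^\Omega=M^\Omega\cap(\Jh\Mh_1\Jh)',\]
and $\alpha^\Omega$ is the restriction of the comultiplication of $\G^\Omega$.
\end{prop}
\begin{proof}
Clearly $\Mh\subset P$. For $m\in\Mh_1$, equations \eqref{impl} and \eqref{sym} give
\[\Wc(1\otimes\Jh m\Jh)\Wc^*=(J\otimes\Jh)\Dop(m)(J\otimes\Jh)\in\Mh\vt\Jh\Mh_1\Jh.\]
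This operator commutes with $1\otimes P$. So $1\otimes\Jh m\Jh$ commutes with $\gamma(P)$, which proves \eqref{defP}.

If $\Omega\in\Mh_1\vt\Mh$, then $(X'\otimes1)(J\otimes\Jh)F(J\otimes\Jh)$ lies in $\Mh\vt\Jh\Mh_1\Jh$ and commutes with $1\otimes P$. By \eqref{dcop},
\[\Wc^{\Omega*}(1\otimes x)\Wc^\Omega=F\gamma(x)F^*=\gamma^\Omega(x)\qquad(x\in P).\]
The left-hand side equals $1\otimes x$ exactly when $x\in M^\Omega$. Thus $N^\Omega=P\cap M^\Omega$. Both $\alpha^\Omega$ and the comultiplication are implemented by $W^\Omega$.
\end{proof}

\begin{thm}\label{thmquot}
Let $\Gamma\subset\G_1\subset\G$ be closed quantum subgroups of a locally compact quantum group, and let $\Omega$ be a unitary $2$-cocycle on $\widehat\Gamma$. Then
\[\Linf(\G/\G_1)^\Omega=\Linf(\G^\Omega/\G_1^\Omega).\]
Suppose that $\G/\G_1$ exists. Then the following are equivalent:
\begin{itemize}
\item[(a)] the quotient $\G^\Omega/\G_1^\Omega$ exists;
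\item[(b)] $\C_0(\G/\G_1)^\Omega$ is a $\G^\Omega$-$\C^*$-algebra;
\item[(c)] $\Omega_{21}U(1\otimes JdJ)U^*\Omega_{21}^*$ is tight for every $d\in\C_0(\G/\G_1)$.
\end{itemize}
When they hold, $\C_0(\G/\G_1)^\Omega=\C_0(\G^\Omega/\G_1^\Omega)$ as $\G^\Omega$-$\C^*$-algebras. They hold whenever $\Gamma^\Omega$ is regular.
\end{thm}
\begin{proof}
The first assertion is Proposition \ref{propquot}. The others follow from it by Theorem \ref{thmmain} and Proposition \ref{proptight}(2).
\end{proof}

\begin{rem}
If $\Gamma$ is an abelian group, or the dual of any locally compact group, then $\Gamma^\Omega=\Gamma$ is regular. If $\Gamma$ is a compact quantum group, then $\Gamma^\Omega$ is compact \cite{BDRV}, hence regular. In these cases \eqref{aim} holds for every measurable cocycle and every existing quotient $\G/\G_1$, whether or not $\G$ is regular.

For abelian $\Gamma$ and a continuous cocycle $\Psi=\Omega^*$, the right-hand side in Proposition \ref{propgamma} is Vaes' formula (Theorem 6.7 of \cite{Vaes}) for the Landstad algebra of $\Gamma\ltimes D$ with the $\Psi$-twisted dual action. This algebra is the Rieffel deformation of \cite{Kasp1}. So the theorem of \cite{Kasp} holds for all continuous cocycles, as was expected there, and without the assumption on the modular function.
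\end{rem}

\section{The Jordanian twist -- quotients that do not exist}\label{secjordan}
Let $\Gamma$ be the group of pairs $(b,a)\in\R\times\R^*$ with the product $(b,a)(b',a')=(b+ab',aa')$, and let $\Gamma_0=\{(b,1):b\in\R\}$. In $\Mh_\Gamma$ write $\lambda_{(b,1)}=e^{-ibp}$ and $v_a=\lambda_{(0,a)}$. The self-adjoint operator $p$ has Lebesgue spectrum, and $v_apv_a^*=ap$. Let $E_p$ be its spectral measure and put
\[\Omega=\int dE_p(s)\otimes v_{1+s}.\]
We abbreviate this to $\Omega=v^{(2)}_{1+p_1}$. It is a form of the Jordanian twist, whose analytic version is due to Stachura \cite{St}; see also \cite{BGNT}. The cocycle equation is checked directly:
\[\Omega_{23}(\iota\otimes\Dh)(\Omega)=v^{(3)}_{1+p_2}v^{(2)}_{1+p_1}v^{(3)}_{1+p_1}=v^{(2)}_{1+p_1}v^{(3)}_{1+p_2/(1+p_1)}v^{(3)}_{1+p_1}=v^{(2)}_{1+p_1}v^{(3)}_{1+p_1+p_2}=\Omega_{12}(\Dh\otimes\iota)(\Omega).\]

Suppose that $\Gamma$ is a closed subgroup of a group $G$. Then $J$ is complex conjugation, and $U$ is the operator-valued function $g\mapsto\lambda_g$ on $\Gamma$. Besides $\Gamma^\Omega$, the quantum group $\G^\Omega$ has a second closed subgroup of interest. Indeed, for $f\in\Linf(\R)$,
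\[\Dh^\Omega(f(1+p))=f\bigl((1+p_1)(1+p_2)\bigr).\]
So $\Linf(\widehat\Gamma_0)$ with the comultiplication $\Dh^\Omega$ is $\Linf(\R^*)$. It defines a closed subgroup $\Gamma_0^\Omega\subset\G^\Omega$, which is the classical abelian group $\widehat{\R^*}\cong\R\times\mathbb Z/2\mathbb Z$. Since $\Omega\in\Linf(\widehat\Gamma_0)\vt\Mh$, Proposition \ref{propquot} gives
\begin{equation}\label{both}
\Linf(G/G_1)^\Omega=\Linf(\G^\Omega/G_1^\Omega)\qquad\text{for }G_1=\Gamma\text{ and for }G_1=\Gamma_0.
\end{equation}

We now take
\[G=(\T\times\R)\rtimes\Gamma,\qquad(b,a)\cdot(z,q)=(ze^{ibq/a},\,q/a).\]
This is a four-dimensional solvable Lie group, in which $\T$ is central. Write its elements as products $(z,q)(b,r)$. Then $z,q,r$ are coordinates on $G/\Gamma_0$, and $z,q$ are coordinates on $G/\Gamma$. We regard them as multiplication operators on $\cH$. For $n\in\mathbb Z$ and a bounded function $f$ we have
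\begin{equation}\label{transl}
\lambda_{(b,a)}\,z^nf(q,r)\,\lambda_{(b,a)}^*=z^ne^{-inbq}f(aq,r/a).
\end{equation}
In particular $p,q,r$ commute strongly, and $z^{-n}pz^n=p+nq$.

\begin{lem}\label{lemnot}
Let $n\neq0$ and let $f$ be a non-zero bounded continuous function on $\R\times\R^*$. Then $\kappa(z^nf(q,r))$ is not tight.
\end{lem}
\begin{proof}
For $(s,s')\in\R\times\R^*$, let $m(s,s')$ be the operator on $\cK=\Ltwo(\Gamma)$ of multiplication by the function $(b,a)\mapsto e^{-inbs}f(as,s'/a)$. Then
\[v_c\,m(s,s')\,v_c^*=m(s/c,cs')\qquad(c\in\R^*).\]
In the next formulas, $\B(\cK)$-valued functions are evaluated at the commuting operators $p,q,r$ in the second leg. With $y=z^nf(q,r)$, equation \eqref{transl} says that $U(1\otimes y)U^*=(1\otimes z^n)m(q,r)$. As $F=v_{1+p}$, we obtain
\[\kappa(y)=(1\otimes z^n)\,v_{1+p+nq}\,m(q,r)\,v_{1+p}^*=(1\otimes z^n)\,v_{1+nt}\,m(t,t'),\qquad t=\frac{q}{1+p},\quad t'=r(1+p).\]

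The functions on $G$ that are independent of $z$ form a subspace reducing $p,q,r$. On it $e^{-ibp}$ acts by translation in the coordinate $b$. Fourier transformation in this coordinate shows that the joint spectral measure of $(p,q,r)$ on this subspace is equivalent to Lebesgue measure. So the spectral measure of $(t,t')$ is non-zero on every non-empty open subset of $\R\times\R^*$. The function $(s,s')\mapsto v_{1+ns}m(s,s')$ is strongly continuous for $s\neq-1/n$. Consequently, for every $\zeta\in\cK$, every finite rank projection $e$ and all $s\neq-1/n$, $s'\in\R^*$,
\begin{equation}\label{lower}
\|((1-e)\otimes1)\kappa(y)(\zeta\otimes1)\|\ge\|(1-e)\,v_{1+ns}\,m(s,s')\zeta\|.
\end{equation}

Choose $(q_0,r_0)$ with $q_0\neq0$ and $f(q_0,r_0)\neq0$. Put $a_0=-nq_0$ and $s'=a_0r_0$, and choose $\zeta\in\C_c(\Gamma)$ with $\zeta(0,a_0)\neq0$. Then $\varepsilon=\|m(-1/n,s')\zeta\|>0$. Let $s\to-1/n$. The norms of the vectors $v_{1+ns}m(s,s')\zeta$ tend to $\varepsilon$. Their supports leave every compact subset of $\Gamma$, because $1+ns\to0$, so the vectors tend weakly to $0$. Hence the left-hand side of \eqref{lower} is at least $\varepsilon$ for every $e$.
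\end{proof}

\begin{thm}\label{thmcounter}
Let $G=(\T\times\R)\rtimes\Gamma$ and $\Omega$ be as above, and let $G_1=\Gamma$ or $G_1=\Gamma_0$. Then no strongly dense $\C^*$-subalgebra of $\Linf(\G^\Omega/G_1^\Omega)$ is a $\G^\Omega$-$\C^*$-algebra. In particular, the quotients of $\G^\Omega$ by $\Gamma^\Omega$ and by the classical abelian subgroup $\Gamma_0^\Omega$ do not exist, and $\C_0(G/G_1)^\Omega$ is not a $\G^\Omega$-$\C^*$-algebra.
\end{thm}
\begin{proof}
Put $N=\Linf(G/G_1)$, so that $N^\Omega=\Linf(\G^\Omega/G_1^\Omega)$ by \eqref{both}. Suppose that $B\subset N^\Omega$ is a strongly dense $\G^\Omega$-$\C^*$-algebra. By Lemma \ref{lemeta}(2), $\cS^1(B)$ generates $N$. So it contains a function $x$ that is not invariant under $\T$. By \eqref{cont} and Lemma \ref{lemslice}(2), $\eta^\Omega(x)$ is tight. Proposition \ref{proptight}(1) shows that $\kappa(\omega*\bar x)$ is tight for every $\omega\in\mathrm L^1(G)$, where
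\[\omega*\bar x=\int_G\omega(g)\,\lambda_g\bar x\lambda_g^*\,dg.\]

For some $n\neq0$, the Fourier component $y_n$ of $\bar x$ corresponding to $z^n$ is non-zero. Choose $\omega_0\in\mathrm L^1(G)$ with $\omega_0*y_n\neq0$. This is a bounded continuous function on $G/\Gamma_0$. Since $\T$ is central, it has the form $z^nf(q,r)$. It also equals $\omega*\bar x$, where $\omega$ is the convolution of $\omega_0$ with a character of $\T$. This contradicts Lemma \ref{lemnot}.

The last assertion follows from Theorem \ref{thmmain}.
\end{proof}

By Theorem \ref{thmquot}, $\Gamma^\Omega$ is therefore not regular. The next result shows that condition (c) can nevertheless be satisfied by the same cocycle on another homogeneous space.

\begin{prop}
Let $G=\mathrm{PGL}_2(\R)$, with $\Gamma$ embedded as the upper triangular subgroup. Then $\G^\Omega/\Gamma^\Omega$ exists and is the deformation of $\C(\mathbb P^1(\R))$.
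\end{prop}
\begin{proof}
Let $x$ be the affine coordinate on $G/\Gamma=\R\cup\{\infty\}$, on which $(b,a)$ acts by $x\mapsto ax+b$. Tight operators form a closed subspace, and $\kappa(1)=1$. By Theorem \ref{thmquot} it is enough to show that $\kappa(f(x))(\zeta\otimes1)\in\cK\otimes\B(\cH)$ for $\zeta\in\C_c(\Gamma)$ and $f(x)=\int h(s)e^{isx}\,ds$ with $h\in\C_c(\R)$.

The operator $\kappa(f(x))$ involves only $p$ and $x$ in the second leg. These satisfy the Weyl relations. By the Stone--von Neumann theorem we may thus replace $\cH$ by $\Ltwo(\R,dp)$, on which $(e^{isx}\phi)(p)=\phi(p-s)$. Let $m(s)$ denote multiplication by $(b,a)\mapsto|a|h(as)e^{-ibs}$. Then $U(1\otimes f(x))U^*=f((x-b)/a)$ has the integral kernel $m(p'-p)$, and $v_cm(s)v_c^*=|c|^{-1}m(s/c)$. For $\phi\in\C_c(\R\setminus\{-1\})$ we get
\[\bigl(\kappa(f(x))(\zeta\otimes\phi)\bigr)(p')=\int v_{1+p'}\,m(p'-p)\,v_{1+p}^*\zeta\;\phi(p)\,dp=\int\Phi\Bigl(\frac{1+p'}{1+p}\Bigr)\phi(p)\frac{dp}{|1+p|},\]
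where $\Phi(c)=v_c\,m(c-1)\zeta$. In other words,
\[\kappa(f(x))(\zeta\otimes1)=\int\Phi(c)\otimes R_c\,|c|^{-1/2}\,dc,\]
where $R_c$ is the unitary given by $(R_c\phi)(p)=|c|^{-1/2}\phi((1+p)/c-1)$. The function $\Phi$ is bounded and has bounded support. If finite rank projections $e_k$ increase to $1$, dominated convergence gives
\[\|((1-e_k)\otimes1)\kappa(f(x))(\zeta\otimes1)\|\le\int\|(1-e_k)\Phi(c)\|\,|c|^{-1/2}\,dc\longrightarrow0.\qedhere\]
\end{proof}

\begin{rem}
Regularity of $\Gamma^\Omega$ thus cannot be omitted from the last sentence of Theorem \ref{thmquot}, although it is not necessary for an individual pair $\G_1\subset\G$. We do not know whether every cocycle on a regular $\Gamma$ with a non-regular twist violates condition (c) for some pair.
\end{rem}

\end{document}
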